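\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{openquestion}[theorem]{Open Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{A Short Proof that Krylov Methods are Optimal for\\ Spectral Low-Rank Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In rank-$1$ Spectral low-rank approximation (LRA), an algorithm multiplies an unknown $n\times n$ matrix $A$ by vectors of its choice and must return a unit vector $v$ with
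\[
\norm{A(I-vv^\top)}_{\op}\le(1+\eps)\min_{\norm{w}=1}\norm{A(I-ww^\top)}_{\op}.
\]
Bakshi and Narayanan~\cite{BN23} proved that this takes $\Omega(\log(n)/\sqrt{\eps})$ products. They first bound block Krylov methods and then lift the bound to all adaptive algorithms.

We give a short, direct proof, valid on their whole range of parameters. The hard instance is built from an $m\times n$ Gaussian matrix that has been shrunk along one random direction. A change of measure, the volume of an ellipsoid and Jensen's inequality show that each query multiplies the progress towards this direction by at most $m/n=1+O(\sqrt\eps)$, up to a small additive term. The proof uses no lifting theorem, no Krylov subspaces and no polynomial approximation.
\end{abstract}

\section{Introduction}

Many algorithms for large matrices touch their input only by multiplying it with vectors. The \emph{matrix-vector product model} isolates this cost. An algorithm submits $v_1,v_2,\ldots$ and receives $Av_1,Av_2,\ldots$. Each query is a measurable function of the earlier answers and a private random seed, and all other computation is free.

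A basic task in this model is rank-$1$ Spectral LRA: given $0<\eps<1$, find a unit vector $v$ such that
\begin{equation}\label{eq:lra}
\norm{A(I-vv^\top)}_{\op}\le(1+\eps)\min_{\norm{w}=1}\norm{A(I-ww^\top)}_{\op}.
\end{equation}
Musco and Musco~\cite{MM15} showed that Krylov iteration does this with $O(\log(n)/\sqrt\eps)$ products. The main theorem of Bakshi and Narayanan~\cite[Theorem~1.1]{BN23} is the matching lower bound. Their proof places eigenvalues at the extrema of a Chebyshev polynomial and shows that block Krylov iteration fails on the resulting matrix. It then extends a theorem of Chewi, de Dios Pont, Li, Lu and Narayanan~\cite{CDL24} to show that block Krylov iteration can simulate any adaptive algorithm. The statement being proved mentions none of these objects, which leads us to ask:

\begin{center}
\emph{Can the progress of an arbitrary algorithm be bounded directly, one query at a time,\\ by an elementary calculation?}
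\end{center}

\subsection{Our Results}

We show that it can, and obtain the theorem in the following form.

\begin{theorem}[Lower Bound for Spectral LRA]\label{thm:main}
Let $0<\gamma\le1$, $0<\eps<1$ and $n\ge\max\{3,\eps^{-2-\gamma}\}$. There is a distribution $\mathcal D$ on real symmetric $n\times n$ matrices with the following property. Every randomized adaptive algorithm that makes
\[
q\le\frac{\gamma}{300}\cdot\frac{\log n}{\sqrt\eps}
\]
products with $A\sim\mathcal D$ achieves~\eqref{eq:lra} with probability $O(n^{-\gamma/6}\log^3n)$, where the implied constant is absolute. In particular, for fixed $\gamma$ and large $n$, success with probability $2/3$, or with any other positive constant probability, requires $\Omega(\log(n)/\sqrt\eps)$ products.
\end{theorem}

\begin{remark}[On the Range of Parameters]
Some lower bound on $n$ is necessary, since $n$ products reveal $A$. The hard distribution of~\cite[Section~5]{BN23} assumes $n=\Omega(\eps^{-2.01})$, and any fixed $\gamma<0.01$ covers this range. The upper bound for Schatten-$p$ LRA in~\cite{BN23} is a separate result, which we do not revisit.
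\end{remark}

\begin{remark}[Comparison to Prior Work]
The earlier techniques we know of that reach the rate $\log(n)/\sqrt\eps$ are of two kinds (Table~\ref{tab:comparison}). The first is simulation by Krylov methods. However short the simulation step is made, it leaves a block Krylov lower bound to be proved. The second is the information-theoretic argument of Simchowitz, El Alaoui and Recht~\cite{SAR18} for PCA in dimension $\mathrm{poly}(1/\eps)$, whose overall plan we follow. Our instance removes both of its technical components: the truncated likelihood inequalities and the finite-sample law for the outlying eigenvalue. The only estimate we import is the textbook bound on the singular values of a Gaussian matrix, a case of which~\cite{BN23} also use.
\end{remark}

\begin{table}[ht]
\centering\small
\begin{tabular}{|p{2cm}|p{3cm}|p{4.2cm}|p{4.6cm}|}
\hline
Reference & Hard instance & Treatment of adaptivity & Analysis of the instance\\ \hline
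\cite{SAR18} (PCA) & Spiked Wigner & Fano-type inequalities with truncated likelihoods & Finite-sample deformed Wigner law\\ \hline
\cite{BN23} & Randomly rotated Chebyshev extrema & Simulation by block Krylov & Chebyshev extremality; concentration in each eigenspace\\ \hline
This paper & Negatively spiked Wishart & One conditional expectation and Jensen's inequality & Extreme singular values of one Gaussian matrix\\ \hline
\end{tabular}
\caption{Ingredients of the $\log(n)/\sqrt\eps$ lower bounds.}\label{tab:comparison}
\end{table}

\subsection{Open Problems}

\begin{openquestion}[Smaller Dimension and Larger Rank]
For target rank $k$ and small $\eps$, Zhang et al.~\cite{ZWZ26} prove a lower bound of $\Omega(\min\{n,k/\sqrt\eps\})$, which has no logarithmic factor. Can the argument below supply the right logarithm when $n\le\eps^{-2}$, or when $k$ grows?
\end{openquestion}

\section{Technical Overview}

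\subsection{Hard Instance}

Call a matrix \emph{standard Gaussian} if its entries are independent $\mathcal N(0,1)$ variables.

\begin{definition}[Planted Model]\label{def:planted}
Let $m\ge n$ and $\theta\ge1$. Draw a uniform unit vector $u\in\R^n$ and an independent standard Gaussian $G\in\R^{m\times n}$, and set
\[
X=G\,(I+\theta uu^\top)^{-1/2}.
\]
Thus $X$ agrees with $G$ on $u^\perp$, while $Xu=Gu/\sqrt{1+\theta}$.
\end{definition}

\begin{definition}[Hard Distribution]\label{def:hard}
Given $\eps$ and $n$, put
\[
m=\lceil(1+21\sqrt\eps)^2n\rceil,\qquad 1+\theta=9/\eps,\qquad b=\sqrt m+\sqrt n+\sqrt{\eps n}.
\]
Draw $(u,X)$ from the planted model. Then $\mathcal D$ is the law of $A=I-X^\top X/b^2$.
\end{definition}

The ratio $m/n$ is chosen so that the smallest singular value of $G$ is of order $\sqrt\eps$ times the largest. Shrinking $u$ well below this level gives $A$ a spectral gap of order $\eps$, and forces every solution of~\eqref{eq:lra} to have $\ip{u,v}^2\ge\eps/9$ (Lemma~\ref{lem:align}).

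\subsection{Measuring the Progress of an Algorithm}

Let $P_k$ project onto the orthogonal complement of the first $k$ queries. We track the potential
\begin{equation}\label{eq:potential}
\Phi_k=\frac{1+\theta}{1+\theta\norm{P_ku}^2},
\end{equation}
which rises from $1$ to $1+\theta$ as the span of the queries approaches $u$. We compare the planted model with the \emph{null model}, in which $u$ is still uniform but $X$ is standard Gaussian and independent of $u$.

The potential enters this comparison twice. After $k$ answers, the likelihood ratio between the two models is at most $(1+\theta)^{k/2}\Phi_k^{m/2}$, pointwise. The same $k$ answers determine the next query, and in the null model $\Phi_{k+1}^{n/2}$ has mean exactly $(1+\theta)^{(k+1)/2}$. So in the planted model $\Phi_{k+1}^{n}$ cannot be much larger than $\Phi_k^{m}$ (Lemma~\ref{lem:step}). Hence $\E\log\Phi_k$, which starts near $1/n$, grows by a factor of at most about $m/n$ per query. It needs on the order of $\log(n)/\sqrt\eps$ queries to reach $\eps$.

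\section{Additional Related Work}

The plan of planting a direction, comparing with a null model and proving that the overlap grows at most geometrically is due to~\cite{SAR18}. Braverman, Hazan, Simchowitz and Woodworth~\cite{BHSW20} showed that adaptive queries to a Wishart matrix leave a fresh Wishart block. Lemma~\ref{lem:fresh} is the rectangular form of their observation, which also appears in~\cite{ACD24,ZWZ26}, and we include its proof. Shifted Wishart matrices without a planted spike give the LRA lower bounds of~\cite{BCW22,ZWZ26}, which do not contain the factor $\log n$.

Definition~\ref{def:planted} is the negatively spiked Wishart model, which Bandeira, Kunisky and Wein~\cite{BKW20} used to hide a vector near the edge of a spectrum. Fact~\ref{fact:ellipsoid} is the normalization of the angular central Gaussian law~\cite{Tyl87}. A change of measure followed by Jensen's inequality is the usual proof of the Donsker--Varadhan inequality, and the test vector in Lemma~\ref{lem:align} is adapted from~\cite{BN23}. Our contribution is to pair this model with the potential~\eqref{eq:potential}, which yields Lemma~\ref{lem:step}.

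The simulation approach has also developed since~\cite{BN23}. Derezi\'nski, Epperly and Meyer~\cite{DEM26} apply it to linear systems and spectral sums. Shamir has given a newer version of the simulation argument, which we know of only through Chen et al.~\cite[Section~6]{CEM26}. Simulation applies to any prescribed spectrum, whereas our calculation is specific to one ensemble.

\section{Preliminaries}

Logarithms are natural, and $\norm{\cdot}$ is the Euclidean norm. We write $\E$ for expectation in the planted model and $\E_0$ for expectation in the null model. Besides the Gaussian integral
\begin{equation}\label{eq:gauss}
\E_{g\sim\mathcal N(0,I_r)}\,e^{-s\norm{g}^2/2}=(1+s)^{-r/2}\qquad(s\ge0),
\end{equation}
we need two facts.

\begin{fact}[Volume of an Ellipsoid]\label{fact:ellipsoid}
If $B\in\R^{n\times n}$ is positive definite and $u$ is a uniform unit vector, then $(u^\top Bu)^{-n/2}$ has mean $\det(B)^{-1/2}$.
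\end{fact}

\begin{proof}
The ellipsoid $\{x:x^\top Bx\le1\}$ has radius $(u^\top Bu)^{-1/2}$ in direction $u$. By polar coordinates, the mean is its volume divided by that of the unit ball. This ratio is $\det(B)^{-1/2}$.
\end{proof}

\begin{fact}[Singular Values of a Gaussian Matrix, {\cite[Corollary~5.35]{Ver12}}]\label{fact:sv}
Let $G\in\R^{m\times n}$ be standard Gaussian, with $m\ge n$, and let $t\ge0$. With probability at least $1-2e^{-t^2/2}$, all singular values of $G$ lie in $[\sqrt m-\sqrt n-t,\ \sqrt m+\sqrt n+t]$.
\end{fact}

\section{Lower Bound against Arbitrary Adaptive Algorithms}

\subsection{Finding the Planted Direction}

The main step is the following bound.

\begin{theorem}[Alignment after $q$ Queries]\label{thm:overlap}
Let $(u,X)$ follow the planted model, and let $0\le q<n$. If a randomized adaptive algorithm makes at most $q$ products with $X^\top X$ and returns a unit vector $v$, then
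\[
\E\ip{u,v}^2\le\frac{2(q+1)^2\log(1+\theta)}{n}\Big(\frac mn\Big)^q.
\]
\end{theorem}

By conditioning on its seed, we may take the algorithm to be deterministic. We may also assume that it makes exactly $q$ queries $v_1,\ldots,v_q$ and that these are orthonormal. Indeed, the answer on the span of the earlier queries is already known, and a redundant or missing query can be replaced by a new direction. Treating the output in the same way gives one more orthonormal vector $v_{q+1}$ with $v\in\operatorname{span}(v_1,\ldots,v_{q+1})$.

Put $y_i=Xv_i$. Let $P_k$ and $Q_k$ be the orthogonal projectors onto $\{v_1,\ldots,v_k\}^\perp\subseteq\R^n$ and $\{y_1,\ldots,y_k\}^\perp\subseteq\R^m$. Since $Q_kXv_i=0$ for $i\le k$, we have $Q_kX=Q_kXP_k$. Define the history
\[
H_k=(y_1,X^\top y_1,\ldots,y_k,X^\top y_k).
\]
It contains the first $k$ answers, so it determines $v_1,\ldots,v_{k+1}$, and hence $P_k$ and $P_{k+1}$. It also determines $Q_k$. All these objects are functions of $X$ alone, so they are defined in both models.

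We first check that, in the null model, the unobserved part of $X$ stays Gaussian.

\begin{lemma}[Conditioning on the History]\label{lem:fresh}
Let $0\le k\le q$. In the null model, conditionally on $H_k$, the matrix $Q_kX$ is distributed as $Q_kG'P_k$, where $G'\in\R^{m\times n}$ is a fresh standard Gaussian matrix.
\end{lemma}

\begin{proof}
The case $k=0$ is the definition of the null model. For $k\ge1$, condition on $H_{k-1}$. By induction, $R=Q_{k-1}X$ is distributed as $Q_{k-1}G'P_{k-1}$. Write
\[
X=(I-Q_{k-1})X+Rv_kv_k^\top+RP_k.
\]
The first term is fixed, because $y_i$ and $y_i^\top X$ are known for $i<k$. So observing $y_k=Xv_k$ amounts to observing $Rv_k$. This Gaussian vector is independent of $RP_k$, since $P_kv_k=0$.

Condition on $y_k$ as well. Now $Q_k$ and the first two terms are fixed, and $RP_k$ is distributed as $Q_{k-1}G'P_k$. Observing $y_k^\top X$ amounts to observing $y_k^\top RP_k$. This is independent of $Q_kRP_k$, since $Q_kQ_{k-1}y_k=Q_ky_k=0$. Hence, given $H_k$, the matrix $Q_kX=Q_kRP_k$ has the law of $Q_kG'P_k$.
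\end{proof}

Next, we bound the effect of one query on the potential~\eqref{eq:potential}.

\begin{lemma}[Progress of One Query]\label{lem:step}
For $0\le k\le q$,
\[
\E\big[\Phi_{k+1}^{n/2}\,\Phi_k^{-m/2}\big]\le(1+\theta)^{k+1/2}.
\]
\end{lemma}

\begin{proof}
In the planted model, given $u$, the rows of $X$ are independent with law $\mathcal N(0,(I+\theta uu^\top)^{-1})$. So the density of the planted law of $(u,X)$ with respect to the null law is
\[
L=(1+\theta)^{m/2}\,e^{-\theta\norm{Xu}^2/2}.
\]
In the null model $u$ is independent of $X$. By Lemma~\ref{lem:fresh}, given $(u,H_k)$, the vector $Q_kXu$ is distributed as $\norm{P_ku}$ times a standard Gaussian vector in the range of $Q_k$. This range has dimension at least $m-k$. Using $\norm{Xu}\ge\norm{Q_kXu}$, then~\eqref{eq:gauss}, and finally $\Phi_k\ge1$, we get
\begin{equation}\label{eq:likelihood}
\E_0[L\mid u,H_k]\le\frac{(1+\theta)^{m/2}}{(1+\theta\norm{P_ku}^2)^{(m-k)/2}}
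=(1+\theta)^{k/2}\Phi_k^{(m-k)/2}\le(1+\theta)^{k/2}\Phi_k^{m/2}.
\end{equation}
Still in the null model, condition instead on $X$. Then $u$ is uniform and $B=I+\theta P_{k+1}$ is fixed, with determinant $(1+\theta)^{n-k-1}$. Since $\Phi_{k+1}=(1+\theta)/(u^\top Bu)$, Fact~\ref{fact:ellipsoid} gives
\begin{equation}\label{eq:volume}
\E_0\big[\Phi_{k+1}^{n/2}\big]=(1+\theta)^{(k+1)/2}.
\end{equation}
Both $\Phi_k$ and $\Phi_{k+1}$ are functions of $(u,H_k)$. Therefore, by~\eqref{eq:likelihood} and~\eqref{eq:volume},
\begin{align*}
\E\big[\Phi_{k+1}^{n/2}\Phi_k^{-m/2}\big]
&=\E_0\big[\Phi_{k+1}^{n/2}\Phi_k^{-m/2}\,\E_0[L\mid u,H_k]\big]\\
&\le(1+\theta)^{k/2}\,\E_0\big[\Phi_{k+1}^{n/2}\big]=(1+\theta)^{k+1/2}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:overlap}]
Let $\ell_k=\E\log\Phi_k$, so that $\ell_0=0$. By Lemma~\ref{lem:step} and Jensen's inequality,
\[
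\ell_{k+1}\le\frac mn\,\ell_k+\frac{(2k+1)\log(1+\theta)}{n}\qquad(0\le k\le q).
\]
Since $m\ge n$ and $\sum_{k=0}^q(2k+1)=(q+1)^2$, it follows that $\ell_{q+1}\le(m/n)^q(q+1)^2\log(1+\theta)/n$.

The output $v$ lies in the span of $v_1,\ldots,v_{q+1}$, so $\norm{P_{q+1}u}^2\le1-\ip{u,v}^2$. As $\theta\ge1$,
\[
\log\Phi_{q+1}\ge-\log\Big(1-\frac{\theta}{1+\theta}\ip{u,v}^2\Big)\ge\frac12\ip{u,v}^2.
\]
Taking expectations finishes the proof.
\end{proof}

\subsection{Matrix-Vector Lower Bound for Spectral LRA}

From here on the parameters are those of Definition~\ref{def:hard}, and $a=\sqrt m-\sqrt n-\sqrt{\eps n}$. The remaining lemma is deterministic.

\begin{lemma}[Spectral LRA Forces Alignment]\label{lem:align}
Suppose that all singular values of $G$ lie in $[a,b]$. Then every unit vector $v$ satisfying~\eqref{eq:lra} has $\ip{u,v}^2\ge\eps/9$.
\end{lemma}

\begin{proof}
We have $a\ge20\sqrt{\eps n}$ and $b-a\le4\sqrt n$. Hence
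\[
\frac{b^2}{a^2}\le\Big(1+\frac1{5\sqrt\eps}\Big)^2\le1+\frac1{2\eps},
\qquad\text{and so}\qquad 1-\frac{a^2}{b^2}\le\frac1{1+2\eps}.
\]
Since $\norm{X}_{\op}\le\norm{G}_{\op}\le b$, the matrix $A$ is positive semidefinite, and the minimum in~\eqref{eq:lra} is its second largest eigenvalue $\lambda_2$. Every unit $x\perp u$ has $x^\top Ax=1-\norm{Gx}^2/b^2\le1-a^2/b^2$. By the Courant--Fischer theorem, $\lambda_2\le1/(1+2\eps)$. Thus~\eqref{eq:lra} implies
\begin{equation}\label{eq:error}
\norm{A(I-vv^\top)}_{\op}\le\frac{1+\eps}{1+2\eps}\le1-\frac\eps3.
\end{equation}
Let $\alpha=\ip{u,v}$, and suppose that $|\alpha|<\sqrt\eps/3$. Since $\norm{Xu}\le b\sqrt\eps/3$ and $\norm{Xv}\le b$,
\[
u^\top A(I-vv^\top)u=1-\alpha^2-\frac{\norm{Xu}^2}{b^2}+\frac{\alpha\ip{Xu,Xv}}{b^2}>1-\frac\eps9-\frac\eps9-\frac\eps9.
\]
This contradicts~\eqref{eq:error}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
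The hypothesis on $n$ gives $\eps\ge n^{-1/2}$ and $\eps^2n\ge n^{\gamma/(2+\gamma)}\ge n^{\gamma/3}$. As $n\ge3$, the hypothesis on $q$ gives $q+1\le\log(n)/\sqrt\eps\le n$. Moreover,
\[
\frac mn\le(1+21\sqrt\eps)^2+\frac1n\le1+42\sqrt\eps+442\eps\le e^{42\sqrt\eps},
\qquad\text{so}\qquad\Big(\frac mn\Big)^q\le n^{\gamma/6}.
\]
Since $b$ is deterministic, a product with $A$ is equivalent to a product with $X^\top X$, and Theorem~\ref{thm:overlap} applies.

By Lemma~\ref{lem:align}, the algorithm can succeed only if $G$ has a singular value outside $[a,b]$ or $\ip{u,v}^2\ge\eps/9$. We bound the first event by Fact~\ref{fact:sv} with $t=\sqrt{\eps n}$, and the second by Theorem~\ref{thm:overlap} and Markov's inequality. The success probability is therefore at most
\[
2e^{-\eps n/2}+\frac{18(q+1)^2\log(9/\eps)}{\eps n}\Big(\frac mn\Big)^q
\le2e^{-\sqrt n/2}+\frac{18\log^2(n)\log(9n)}{\eps^2n}\,n^{\gamma/6}.
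\]
Since $\eps^2n\ge n^{\gamma/3}$, this is $O(n^{-\gamma/6}\log^3n)$.
\end{proof}

\begin{thebibliography}{BHSW20}

\bibitem[ACD+24]{ACD24}
N.~Amsel, T.~Chen, F.~Duman Keles, D.~Halikias, C.~Musco and C.~Musco.
Fixed-sparsity matrix approximation from matrix-vector products. arXiv:2402.09379, 2024.

\bibitem[BCW22]{BCW22}
A.~Bakshi, K.~L. Clarkson and D.~P. Woodruff.
Low-rank approximation with $1/\epsilon^{1/3}$ matrix-vector products. In \emph{STOC}, 2022.

\bibitem[BHSW20]{BHSW20}
M.~Braverman, E.~Hazan, M.~Simchowitz and B.~Woodworth.
The gradient complexity of linear regression. In \emph{COLT}, 2020.

\bibitem[BKW20]{BKW20}
A.~S. Bandeira, D.~Kunisky and A.~S. Wein.
Computational hardness of certifying bounds on constrained PCA problems. In \emph{ITCS}, 2020.

\bibitem[BN23]{BN23}
A.~Bakshi and S.~Narayanan.
Krylov methods are (nearly) optimal for low-rank approximation. arXiv:2304.03191, 2023.

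\bibitem[CDL+24]{CDL24}
S.~Chewi, J.~de Dios Pont, J.~Li, C.~Lu and S.~Narayanan.
Query lower bounds for log-concave sampling. \emph{Journal of the ACM}, 2024.

\bibitem[CEM+26]{CEM26}
C.~Chen, E.~N.~W. Epperly, M.~W. Mahoney, R.~A. Meyer and J.~Urschel.
A new angle on matrix-vector complexity. arXiv:2611.31955, 2026.

\bibitem[DEM26]{DEM26}
M.~Derezi\'nski, E.~N. Epperly and R.~A. Meyer.
The matrix-vector complexity of $Ax=b$. In \emph{COLT}, 2026. arXiv:2602.04842.

\bibitem[MM15]{MM15}
C.~Musco and C.~Musco.
Randomized block Krylov methods for stronger and faster approximate singular value decomposition. In \emph{NeurIPS}, 2015.

\bibitem[SAR18]{SAR18}
M.~Simchowitz, A.~El Alaoui and B.~Recht.
Tight query complexity lower bounds for PCA via finite sample deformed Wigner law. In \emph{STOC}, 2018. arXiv:1804.01221.

\bibitem[Tyl87]{Tyl87}
D.~E. Tyler.
Statistical analysis for the angular central Gaussian distribution on the sphere. \emph{Biometrika}, 74(3), 1987.

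\bibitem[Ver12]{Ver12}
R.~Vershynin.
Introduction to the non-asymptotic analysis of random matrices. In \emph{Compressed Sensing: Theory and Applications}. Cambridge University Press, 2012. arXiv:1011.3027.

\bibitem[ZWZ+26]{ZWZ26}
H.~Zhang, W.~Wu, C.~Zhang, Y.~Li, C.~Zheng, C.~Fang, H.~Li and Z.~Lin.
Matrix-vector complexity of low-rank approximation. arXiv:2609.35840, 2026.

\end{thebibliography}
\end{document}
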